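\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Beta}{\operatorname{Beta}}

\title{The last coalescence in the $\Lambda$-coalescent:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every measure $\Lambda$, the behaviour as $n\to\infty$ of the number of blocks in the last coalescence of the $n$-$\Lambda$-coalescent. One explicit series decides whether this number is tight or tends to infinity in probability. In the tight case, it converges in distribution if and only if $\Lambda$ is not carried by a logarithmic lattice; on a lattice, the limit points of its law form a simple closed curve. This settles the case left open by Kersting, Schweinsberg and Wakolbinger and proves their non-convergence conjecture. Two-sided bounds on the tails of the limit laws are also given.
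\end{abstract}

\section{Introduction}

Fix a probability measure $\Lambda$ on $[0,1]$. The $n$-coalescent describes the ancestry of a sample of $n$ individuals by a Markov process on the partitions of $\{1,\dots,n\}$. It starts from $n$ singletons, and while $j$ blocks are present, any given $k\ge2$ of them merge at rate
\[
\int_{[0,1]}x^{k-2}(1-x)^{j-k}\,\Lambda(dx).
\]
If $\Lambda\{0\}=0$, this amounts to the following. Events with frequency $x$ occur at rate $\nu(dx)=x^{-2}\Lambda(dx)$. At such an event each block is marked independently with probability $x$, and the marked blocks merge. In all cases, the $n$-coalescents can be realised as the restrictions of one exchangeable process on the partitions of $\mathbb N$; we call this the natural coupling.

Let $X^n(t)$ be the number of blocks at time $t$, and set
\[
\tau^n_j=\inf\{t\ge0:X^n(t)\le j\},\qquad K_n=X^n(\tau_1^n-).
\]
Thus $K_n$ is the number of blocks in the last coalescence, or the degree of the root of the genealogical tree. \textit{Our first aim is to find all the measures $\Lambda$ for which $(K_n)$ is tight.}

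Two rates compete. With $j\ge2$ blocks, the rate at which they all merge at once, and the mean rate at which their number decreases, are respectively
\begin{equation}\label{eq:kg}
\kappa_j=\int_{[0,1]} x^{j-2}\,\Lambda(dx),\qquad
\gamma_j=\int_{[0,1]}\frac{jx-1+(1-x)^j}{x^2}\,\Lambda(dx),
\end{equation}
the integrands being defined at $0$ by continuity. We shall see that $(K_n)$ is tight when
\begin{equation}\label{eq:I}
I(\Lambda)=\sum_{j\ge2}\frac{\kappa_j}{\gamma_j}
\end{equation}
is finite, and that $K_n\to\infty$ in probability otherwise.

An event with frequency $x$ multiplies a large number of blocks by about $1-x$, so arithmetic effects may appear on the logarithmic scale. We say that $\Lambda$ is \emph{lattice} if it gives full mass to $\{1-e^{-ld}:l\in\mathbb N\}$ for some $d>0$. The largest such $d$ is the \emph{span}. \textit{Our second aim is to find all the measures $\Lambda$ for which $K_n$ converges in distribution.} They turn out to be exactly the nonlattice measures with $I(\Lambda)<\infty$.

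We now describe earlier work. The $\Lambda$-coalescent is due to Pitman \cite{Pi}, Sagitov \cite{Sa}, and Donnelly and Kurtz \cite{DK}. It is said to have \emph{dust} when $\int x^{-1}\Lambda(dx)<\infty$. Schweinsberg \cite{Sc} proved, for $\Lambda\{1\}=0$, that it comes down from infinity if and only if $\sum1/\gamma_j<\infty$; in that case $K_n$ converges in the natural coupling. The limit law of $K_n$ in the $\Beta(2-\alpha,\alpha)$-coalescent was found by Goldschmidt and Martin \cite{GM} for $\alpha=1$, and by Abraham and Delmas \cite{AD1,AD2} for $\alpha\le1/2$. H\'enard \cite[Theorem 3.5]{He} proved convergence and computed the limit for all $\alpha\in(0,2)$ by means of the fixation line; see also M\"ohle \cite{Mo}.

The closest work to ours, and the most general that we know of, is by Kersting, Schweinsberg and Wakolbinger \cite{KSW}; it is surveyed in \cite{KW}. They show that
\begin{equation}\label{eq:KSW}
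\int_{[0,1]}|\log(1-x)|\,\Lambda(dx)<\infty
\end{equation}
implies tightness, and also convergence under a nonlattice assumption. For coalescents with dust, they show that $K_n\to\infty$ when \eqref{eq:KSW} fails. They leave open the case of coalescents that violate \eqref{eq:KSW}, have no dust and do not come down from infinity. They also prove non-convergence when $\Lambda$ is a point mass in $(0,1)$, and conjecture it in the lattice case in general. We settle both questions. Our proofs do not use their theorems, but we borrow from \cite[Section 2]{KSW} a binomial estimate and the dyadic argument behind Lemma~\ref{lem:overshoot}.

The paper is organized as follows. Section~\ref{sec:green} contains three estimates on the Green function of $X^n$: a key lemma on its dependence on $n$, bounds on occupation times, and a bound on the long jumps that do not end the process. Section~\ref{sec:last} opens with the main result, Theorem~\ref{thm:main}. The case $I(\Lambda)=\infty$ is proved in Section~\ref{sec:div} and the case $I(\Lambda)<\infty$ in Section~\ref{sec:conv}. Section~\ref{sec:tail} deals with the tails and moments of the limit laws. Some elementary computations are left to the Appendix.

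\section{The Green function of the block counting process}\label{sec:green}

\textit{Convention}: atoms of $\Lambda$ at $0$ and $1$ are allowed unless we say otherwise. For a polynomial $F$ divisible by $x^2$, we read $\int F\,d\nu$ as the integral of the polynomial $F(x)/x^2$ against $\Lambda$.

\subsection{The transition rates}

Let $\Lambda_{j,i}$ be the rate at which $X^n$ jumps from $j$ to $i<j$. For $1\le k<j$, put
\[
\Lambda_{j,\le k}=\sum_{1\le i\le k}\Lambda_{j,i},\qquad
\Lambda_{j,[2,k]}=\sum_{2\le i\le k}\Lambda_{j,i},\qquad
\Lambda_j=\Lambda_{j,\le j-1}.
\]
Then $\kappa_j=\Lambda_{j,1}$ and $\gamma_j=\sum_{i<j}(j-i)\Lambda_{j,i}=\sum_{k<j}\Lambda_{j,\le k}$. The sequence $(\kappa_j)$ is nonincreasing, and it is positive unless $\Lambda=\delta_0$. Since two given blocks merge at rate $1$, we have $\Lambda_j\ge1$.

Let $B_{j,x}$ be binomial with parameters $j$ and $1-x$. It counts the unmarked blocks at an event with frequency $x$, after which $J_{j,x}=\min(B_{j,x}+1,j)$ blocks remain. We have
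\begin{equation}\label{eq:rates}
\Lambda_{j,\le k}=\int\PP(B_{j,x}<k)\,\nu(dx),\qquad
\EE(J_{j,x})=j\bigl(1-a_j(x)\bigr),
\end{equation}
where $a_j(x)=x-(1-(1-x)^j)/j$. The speed of $\log X^n$ will be measured in two ways:
\[
v_j=\frac{\gamma_j}{j}=\int a_j\,d\nu,\qquad
\phi_j=\sum_{1\le k<j}\frac{\Lambda_{j,\le k}}{k}.
\]

\begin{lem}\label{lem:rates}
\begin{enumerate}
\item[(i)] The sequence $(v_j)_{j\ge2}$ is nondecreasing, $v_2=1/2$, and its limit is $\int x^{-1}\Lambda(dx)\le\infty$.
\item[(ii)] We have $\phi_j=v_j+\sum_{2\le l\le j}\kappa_l/l$, so $(\phi_j)$ is nondecreasing. Moreover $\phi_j\ge\kappa_j\log j$.
\item[(iii)] If $k\ge1$ and $l\ge2$ are integers and $j\ge2kl$, then $\PP(B_{j,x}<k)\le2x^l$ and $\Lambda_{j,\le k}\le2\kappa_l$.
\end{enumerate}
\end{lem}

Item (i) is well known, see for instance \cite{DiK}, and (iii) is the binomial estimate of \cite{KSW}. All three are proved in the Appendix.

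The Green function is
\[
G(n,j)=\EE\int_0^\infty\mathbf 1_{\{X^n(t)=j\}}\,dt=\EE(\tau^n_{j-1})-\EE(\tau^n_j),\qquad n\ge1,\ j\ge2,
\]
and we write $G(n,A)=\sum_{j\in A}G(n,j)$. Note that $G(n,j)\le1/\Lambda_j\le1$. The probability that $X^n$ makes a jump from $j$ to $i$ is $G(n,j)\Lambda_{j,i}$. Hence, for $1\le k<n$,
\begin{equation}\label{eq:flux}
\PP\bigl(X^n(\tau^n_k-)=j\bigr)=G(n,j)\Lambda_{j,\le k},\qquad j>k.
\end{equation}
In particular, $\PP(K_n=j)=G(n,j)\kappa_j$.

\subsection{A key lemma on adding one individual}

The next lemma says that $G(n,j)$ is Lipschitz in $\log n$, with a slope that tends to $0$ when there is no dust.

\begin{lem}\label{lem:key}
Assume $\Lambda\ne\delta_1$. For each $j\ge2$ there is a finite constant $C_j$ such that
\[
|G(n,j)-G(n-1,j)|\le\frac{C_j}{\gamma_n},\qquad n\ge2.
\]
\end{lem}

\begin{proof}
We work in the natural coupling. Set $r_{n,j}=\EE(\tau^n_j-\tau_j^{n-1})\ge0$, so that
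\[
G(n,j)-G(n-1,j)=r_{n,j-1}-r_{n,j}.
\]
It suffices to prove that $\sup_n\gamma_nr_{n,j}<\infty$ for every $j\ge1$.

Consider first $j=1$. Let $T_i$ be the time at which $1$ and $i$ enter the same block. The sequence $(T_i)_{i\ge2}$ is exchangeable, and $\tau_1^n=\max_{2\le i\le n}T_i$, an empty maximum being $0$. Therefore
\[
r_{n+1,1}=\EE\Bigl[\bigl(T_{n+1}-\max_{2\le i\le n}T_i\bigr)^+\Bigr]
\le\EE\Bigl[\bigl(T_{n+1}-\max_{2\le i\le n-1}T_i\bigr)^+\Bigr]=r_{n,1}.
\]
Conditioning on the first jump of $X^n$ and using this monotonicity, we get
\begin{equation}\label{eq:record}
1=\sum_{i<n}\Lambda_{n,i}\bigl(\EE(\tau_1^n)-\EE(\tau_1^i)\bigr)\ge\sum_{i<n}\Lambda_{n,i}(n-i)\,r_{n,1}=\gamma_nr_{n,1}.
\end{equation}

Now let $E_j$ be the set of partitions of $\{1,\dots,n\}$ into $j+1$ blocks, one of which is $\{n\}$. We have $X^{n-1}(t)\le j<X^n(t)$ exactly when the $n$-coalescent is in $E_j$ at time $t$. So $r_{n,j}$ is the mean time spent in $E_j$. For $j\ge2$, the probability of visiting $E_{j-1}$ is thus $\Lambda_jr_{n,j-1}$. It is at least the probability of a jump from $E_j$ to $E_{j-1}$, which gives
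\[
\Lambda_j\,r_{n,j-1}\ge r_{n,j}\binom j2\int(1-x)^{j-1}\Lambda(dx).
\]
The integral is positive since $\Lambda\neq\delta_1$, and we conclude by induction on $j$.
\end{proof}

\begin{rem}
The numbers $r_{n,j}$ come from \cite{He}: $r_{n,1}$ is the probability that $n$ is a record, meaning $\tau_1^n>\tau_1^{n-1}$, and $r_{n,j}$ is the mean time spent at $n-1$ by the fixation line started at $j$. Inequality \eqref{eq:record} is a term by term version of the bound $\EE(\tau_1^n)\le\sum_{2\le l\le n}1/\gamma_l$ of \cite{Sc}.
\end{rem}

\subsection{Occupation times and long jumps}

We bound the time spent in a window of logarithmic length $\log2$, and then in a window of logarithmic length $\log m$. In the second case the large coalescences contribute, and $\phi$ takes the place of $v$. The use of Jensen's inequality for the logarithm of the number of blocks goes back to Herriger and M\"ohle \cite{HM}.

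\begin{lem}\label{lem:occ}
Let $n$, $m$ and $z$ be positive integers.
\begin{enumerate}
\item[(i)] If $m\ge2$, then $G(n,(m,2m])\le2/v_m\le4$.
\item[(ii)] If $\Lambda\{0\}=0$ and $m\ge4$, then $G(n,(zm,zm^2])\le48e\,(\log m)/\phi_m$.
\end{enumerate}
\end{lem}

\begin{proof}
For a nondecreasing function $f$, put $Df(j)=\sum_{i<j}\Lambda_{j,i}(f(j)-f(i))\ge0$. The jumps of $X^n$ that start in $[2,b]$ decrease $f(X^n)$ by at most $f(b)-f(1)$ in total. Taking expectations,
\begin{equation}\label{eq:dynkin}
\sum_{2\le j\le b}G(n,j)\,Df(j)\le f(b)-f(1).
\end{equation}
For $f(j)=j$ we have $Df(j)=\gamma_j$, which is increasing. The choice $b=2m$ gives (i).

For (ii), take $f(j)=\log(j+z)$ and let $j>zm$. For $l\le m$ we have $(j/(j+z))^l\ge(1+1/m)^{-m}\ge1/e$. By Jensen's inequality and \eqref{eq:rates},
\[
Df(j)\ge-\int\log\Bigl(1-\frac{j}{j+z}\,a_j(x)\Bigr)\nu(dx)\ge\frac1e\int\sum_{l=1}^m\frac{a_j(x)^l}{l}\,\nu(dx).
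\]
If $x\ge1/2$, then $a_j(x)\ge x-1/m\ge x(1-2/m)$, so $a_j(x)^l\ge x^l/16$ for $l\le m$. If $x<1/2$, then $\sum_{l\ge2}x^l/l\le x^2$, and $\int x^2\nu(dx)=1\le2v_j$. Lemma~\ref{lem:rates} now yields
\[
\phi_m=v_m+\int\sum_{l=2}^m\frac{x^l}l\,\nu(dx)\le3v_j+16\int\sum_{l=2}^m\frac{a_j(x)^l}{l}\,\nu(dx)\le16e\,Df(j).
\]
We conclude by \eqref{eq:dynkin} with $b=zm^2$, since $f(zm^2)-f(1)\le\log(m^2+1)\le3\log m$.
\end{proof}

\begin{lem}\label{lem:long}
Assume $\Lambda\{0\}=0$. There is a numerical constant $C_0$ such that, for every integer $m\ge4$,
\begin{equation}\label{eq:long1}
\sup_n\sum_{j>m^4}G(n,j)\Lambda_{j,[2,m]}\le C_0\,\frac{\kappa_m\log m}{\phi_m}.
\end{equation}
Moreover, for each fixed $m\geq 4$,
\begin{equation}\label{eq:long2}
\lim_{N\to\infty}\ \sup_n\sum_{j>N}G(n,j)\Lambda_{j,[2,m]}=0.
\end{equation}
\end{lem}

\begin{proof}
Let $l\ge4$ and $m^l<j\le m^{l+1}$. Markov's inequality and Lemma~\ref{lem:rates}(iii) give
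\[
\PP(1\le B_{j,x}<m)\le b_l(x):=\min\bigl(m^{l+1}(1-x),\,2x^{m^{l-2}}\bigr).
\]
By Lemma~\ref{lem:occ}(ii) with $z=m^{l-1}$, we have for each integer $s\ge4$
\begin{equation}\label{eq:long3}
\sum_{j>m^s}G(n,j)\Lambda_{j,[2,m]}\le\frac{48e\log m}{\phi_m}\int\sum_{l\ge s}b_l(x)\,\nu(dx).
\end{equation}
We claim that $\sum_{l\ge4}b_l(x)\le20x^m$ on $[0,1]$. If $x=1$, all terms vanish. If $x^m\le1/2$, the sum is at most $2\sum_{i\ge1}x^{mi}\le4x^m$. In the remaining case $1/2<x^m<1$, put $y=1-x$ and split the sum in three parts.
\begin{itemize}
\item The terms with $m^{l+1}y\le1$ add up to at most $4/3$.
\item The terms with $m^{l-2}y\ge1$ satisfy $b_l(x)\le2e^{-m^{l-2}y}\le2/(m^{l-2}y)$, and add up to at most $8/3$.
\item At most three terms are left, each bounded by $2$.
\end{itemize}
The total is at most $10\le20x^m$, as claimed. Since $\int x^m\nu(dx)=\kappa_m$, inequality \eqref{eq:long3} with $s=4$ gives \eqref{eq:long1}. Dominated convergence as $s\to\infty$ gives \eqref{eq:long2}.
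\end{proof}

\section{The last coalescence}\label{sec:last}

\subsection{The classification}

Recall the series $I(\Lambda)$ from \eqref{eq:kg} and \eqref{eq:I}. Let $\mathbb U$ be the unit circle of the complex plane. If $\Lambda$ is lattice with span $d$, we define the \emph{phase} of a number $u>0$ by
\[
\zeta(u)=\exp\bigl(2\pi\mathrm i\,(\log u)/d\bigr)\in\mathbb U.
\]
If $\Lambda$ is nonlattice, we set $\zeta\equiv1$.

\begin{theo}\label{thm:main}
Let $\Lambda$ be any probability measure on $[0,1]$.
\begin{enumerate}
\item[(i)] If $I(\Lambda)=\infty$, then $K_n\to\infty$ in probability.
\item[(ii)] If $I(\Lambda)<\infty$ and $\Lambda$ is nonlattice, then $\mu_j=\lim_nG(n,j)$ exists for all $j\ge2$, and the law of $K_n$ converges to the probability distribution $p_j=\kappa_j\mu_j$, $j\ge2$.
\item[(iii)] If $I(\Lambda)<\infty$ and $\Lambda$ is lattice, then $(K_n)$ is tight and does not converge in distribution. More precisely, there is an injective map $\omega\mapsto p^\omega$ from $\mathbb U$ to the probability distributions on $\{2,3,\dots\}$, continuous in total variation, such that
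\[
\lim_{n\to\infty}\sum_{j\ge2}\bigl|\PP(K_n=j)-p_j^{\zeta(n)}\bigr|=0.
\]
The limit points of the law of $K_n$ are exactly the $p^\omega$, $\omega\in\mathbb U$.
\end{enumerate}
\end{theo}

The criterion also has an integral form. Set $V(u)=\sum_{2\le j\le u}1/\gamma_j$ for $1\le u\le\infty$. Then
\begin{equation}\label{eq:integral}
I(\Lambda)<\infty\quad\Longleftrightarrow\quad\int_{[0,1]}V\Bigl(\frac1{1-x}\Bigr)\Lambda(dx)<\infty.
\end{equation}
Indeed, let $u=1/(1-x)$. We have $x^{j-2}\ge1/e$ for $2\le j\le u$, and $\gamma_j\ge u/2$ for $j>u$. Hence $V(u)/e\le\sum_{j\ge2}x^{j-2}/\gamma_j\le V(u)+2$, and it remains to integrate against $\Lambda$.

With dust, $V(u)$ is of order $\log u$ and \eqref{eq:integral} reduces to \eqref{eq:KSW}. For a coalescent that comes down from infinity, $V$ is bounded and the condition always holds. In between, the behaviour of $\Lambda$ near $0$ determines which moment is needed near $1$. Formula \eqref{eq:v} in the Appendix shows that $v_j$ is of order $\int\min(j,1/x)\Lambda(dx)$, which leads to the following examples.
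\begin{itemize}
\item If near $0$ the measure $\Lambda$ has a density of order $|\log x|^{-\beta}$, with $0<\beta<1$, then $v_j$ is of order $(\log j)^{1-\beta}$. So $K_n$ converges in distribution if $\int|\log(1-x)|^{\beta}\Lambda(dx)<\infty$, and tends to infinity otherwise.
\item If near $0$ it has a density of order $1$, as in the Bolthausen--Sznitman coalescent, then $v_j$ is of order $\log j$. The condition becomes $\int\log(1+|\log(1-x)|)\,\Lambda(dx)<\infty$.
\end{itemize}
Both behaviours therefore occur in the case left open in \cite{KSW}.

\begin{rem}
We do not claim a closed formula for the limit law, such as the one in \cite{He} for the $\Beta(2-\alpha,\alpha)$ family. It is characterized by the system
\[
\sum_{j>i}\mu_j\Lambda_{j,i}=\mu_i\Lambda_i\quad(i\ge2),\qquad\sum_{j\ge2}\mu_j\kappa_j=1,\qquad\mu\ge0.
\]
By \cite[Theorem 4]{KSW}, this system has no solution if $K_n\to\infty$ in probability, exactly one if $K_n$ converges in distribution, and at least two if $(K_n)$ is tight but not convergent. Theorem~\ref{thm:main} shows that these three cases are exhaustive and identifies them. Likewise, \cite[Theorem 5]{KSW} states that the block counting process reversed from $\tau_1^n$ converges in distribution whenever $K_n$ does. This now applies throughout case (ii).
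\end{rem}

\subsection{The case of a divergent series}\label{sec:div}

The idea is the following. If $K_n$ stays bounded with positive probability, then $X^n$ crosses every level with positive probability without being absorbed. Where these crossings are not due to long jumps, they force a lower bound on the Green function, and hence on the probability that the last coalescence occurs near that level. These lower bounds cannot all hold when $I(\Lambda)=\infty$. The sequence $\phi$ plays the part of the truncated mean in Erickson's test for random walks \cite{Er}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Assume $I(\Lambda)=\infty$. Since $\gamma_j\ge\binom j2\Lambda\{0\}$, we have $\Lambda\{0\}=0$, and all $\kappa_j$ are positive.

\smallskip
\emph{Step 1: a divergent series along doubly exponential scales.} We first show that
\begin{equation}\label{eq:phidiv}
\sum_{j\ge2}\frac{\kappa_j}{j\phi_j}=\infty.
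\end{equation}
If $\phi$ were bounded, Lemma~\ref{lem:rates} would give $I(\Lambda)\le2\sum\kappa_j/j<\infty$. So $\phi_j\uparrow\infty$. If \eqref{eq:phidiv} failed, Kronecker's lemma would give $\sum_{2\le l\le j}\kappa_l/l=o(\phi_j)$. Then $v_j\sim\phi_j$, and again $I(\Lambda)<\infty$. This proves \eqref{eq:phidiv}.

For integers $t\ge1$, set
\[
m_t=2^{2^t},\qquad\rho_t=\frac{\kappa_{m_t}\log m_t}{\phi_{m_t}},
\]
so that $m_{t+1}=m_t^2$. The ratio $\kappa_j/\phi_j$ is nonincreasing. Hence the terms of \eqref{eq:phidiv} with $m_t<j\le m_{t+1}$ add up to at most $\rho_t$. Together with Lemma~\ref{lem:rates}(ii), this gives
\begin{equation}\label{eq:rho}
\sum_t\rho_t=\infty,\qquad\rho_t\le1,\qquad\frac{\rho_{t+1}}{\rho_t}\le2\,\frac{\kappa_{m_{t+1}}}{\kappa_{m_t}}\le2.
\end{equation}

\smallskip
\emph{Step 2: a limit of Green functions.} Suppose that $K_n$ does not tend to infinity in probability. Then there are $j_0\ge2$ and $c>0$ such that $\PP(K_n=j_0)\ge c$ along a subsequence. Along a further subsequence, $G(n,j)$ converges to some $\mu_j$ for every $j$. By Fatou's lemma,
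\begin{equation}\label{eq:mass}
\sum_{j\ge2}\mu_j\kappa_j\le1.
\end{equation}
Let $j_0\le k<n$. On the event $\{K_n=j_0\}$, the process $X^n$ makes a jump from above $k$ into $[2,k]$. So $\sum_{j>k}G(n,j)\Lambda_{j,[2,k]}\ge c$ along the subsequence. By \eqref{eq:long2} with $m=\max(k,4)$ we may pass to the limit:
\begin{equation}\label{eq:cross}
\sum_{j>k}\mu_j\Lambda_{j,[2,k]}\ge c,\qquad k\ge j_0.
\end{equation}

\smallskip
\emph{Step 3: good scales.} Call $t$ \emph{good} if
\[
F_t:=\sum_{j>m_{t+2}}\mu_j\Lambda_{j,[2,m_t]}\le\frac c2.
\]
Let $t\ge2$ be good, with $m_{t-1}\ge j_0$. For $m_{t-1}\le k<m_t$, inequality \eqref{eq:cross} gives
\[
\sum_{k<j\le m_{t+2}}\mu_j\Lambda_{j,\le k}\ge\frac c2.
\]
Divide by $k$ and sum over these values of $k$. The sum of the $1/k$ is at least $\log m_{t-1}=\frac18\log m_{t+2}$. By the definition of $\phi_j$,
\[
\frac c{16}\log m_{t+2}\le\sum_{m_{t-1}<j\le m_{t+2}}\mu_j\phi_j\le\frac{\phi_{m_{t+2}}}{\kappa_{m_{t+2}}}\sum_{m_{t-1}<j\le m_{t+2}}\mu_j\kappa_j.
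\]
Each $j$ lies in at most three of the intervals $(m_{t-1},m_{t+2}]$. So \eqref{eq:mass} implies
\begin{equation}\label{eq:good}
\sum_{t\text{ good}}\rho_{t+2}<\infty.
\end{equation}
In view of \eqref{eq:rho}, \emph{infinitely many $t$ are not good}.

\smallskip
\emph{Step 4: $\rho_t$ is bounded below.} Put $\delta=c/(2C_0)$. Since $m_{t+2}=m_t^4$, inequality \eqref{eq:long1} and Fatou's lemma give $F_t\le C_0\rho_t$. Thus $t$ is good whenever $\rho_t\le\delta$. By \eqref{eq:good}, there is $T$ such that $\rho_{t+2}\le\delta$ for all good $t\ge T$. So if $t\ge T$ is good, then $t+2$ is good.

Suppose $\rho_t\le\delta/2$ for some $t\ge T$. Then $\rho_{t+1}\le\delta$ by \eqref{eq:rho}. So $t$ and $t+1$ are good, and by induction so are all larger integers. This contradicts Step 3. Hence $\rho_t>\delta/2$ for all $t\ge T$, and \eqref{eq:rho} yields
\begin{equation}\label{eq:doubling}
\frac{\kappa_{m_{t+1}}}{\kappa_{m_t}}\ge\frac{\rho_{t+1}}{2\rho_t}\ge\frac\delta4,\qquad t\ge T.
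\end{equation}

\smallskip
\emph{Step 5: conclusion.} Let $t\ge T$ and $j>m_{t+2}$. Choose $u\ge t+2$ with $m_u<j\le m_{u+1}$. Then $j>m_{u-1}^2\ge2m_tm_{u-1}$. By Lemma~\ref{lem:rates}(iii) and \eqref{eq:doubling},
\[
\Lambda_{j,\le m_t}\le2\kappa_{m_{u-1}}\le32\,\delta^{-2}\kappa_{m_{u+1}}\le32\,\delta^{-2}\kappa_j.
\]
Therefore $F_t\le32\,\delta^{-2}\sum_{j>m_{t+2}}\mu_j\kappa_j$, which tends to $0$ by \eqref{eq:mass}. All large $t$ are then good. This contradicts Step 3 and ends the proof.
\end{proof}

\subsection{The case of a convergent series}\label{sec:conv}

From now on we assume $I(\Lambda)<\infty$, and we write
\[
w_j=\frac{\kappa_j}{\gamma_j},\qquad R(u)=\sum_{j>u}w_j\quad(u\ge1).
\]
The sequence $(w_j)$ is nonincreasing. If there is dust, then $(v_j)$ is bounded, so
\begin{equation}\label{eq:dustlog}
\int|\log(1-x)|\,\nu(dx)=\int x\,\nu(dx)+\sum_{j\ge2}\frac{\kappa_j}{j}<\infty,
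\end{equation}
and $\Lambda$ has no atom at $0$ or $1$. This applies to every lattice measure. It also shows that $\Lambda\neq\delta_1$, so Lemma~\ref{lem:key} is available.

We need three lemmas. The first gives tightness, both at the last coalescence and at the crossing of an arbitrary level.

\begin{lem}\label{lem:overshoot}
For all $n,k\ge2$, we have $\PP(K_n>k)\le4R(k/2)$. Moreover, there is a sequence $\varepsilon_s\to0$ such that
\[
\PP\bigl(X^n(\tau_k^n-)>2^sk\bigr)\le\varepsilon_s,\qquad1\le k<n,\quad s\ge2.
\]
\end{lem}

\begin{proof}
For $m\ge2$, Lemma~\ref{lem:occ}(i) gives
\[
\PP(m<K_n\le2m)\le\frac{2\kappa_m}{v_m}=2mw_m\le4\sum_{m/2<j\le m}w_j.
\]
Summing over $m=2^lk$, $l\ge0$, proves the first claim. Next, by \eqref{eq:flux} and Lemmas~\ref{lem:rates} and~\ref{lem:occ}(i),
\[
\PP\bigl(X^n(\tau_k^n-)>2^sk\bigr)\le\sum_{l\ge s}2\kappa_{2^{l-1}}\,G\bigl(n,(2^lk,2^{l+1}k]\bigr)\le4\sum_{l\ge s-1}\frac{\kappa_{2^l}}{v_{2^l}}=:\varepsilon_s.
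\]
The last series has general term $2^lw_{2^l}$, so it converges by Cauchy's condensation test.
\end{proof}

The second lemma says that the phase is almost conserved while the number of blocks is large.

\begin{lem}\label{lem:phase}
There is a sequence $\eta_M\to0$ such that, for all $n>M\ge2$,
\[
\EE\sum_{0<t\le\tau^n_M}\bigl|\zeta(X^n(t))-\zeta(X^n(t-))\bigr|\le\eta_M.
\]
\end{lem}

\begin{proof}
Only the lattice case needs a proof. There is a constant $C$, depending on $d$, such that $|\zeta(a)-\zeta(b)|\le C\min(1,|a/b-1|)$ for all $a,b>0$. Take $b=j(1-x)$. Then $\zeta(b)=\zeta(j)$ for $\nu$-almost every $x$, and $\EE|J_{j,x}-b|\le\sqrt b+1$. It follows that
\[
\EE|\zeta(J_{j,x})-\zeta(j)|\le2C\min\bigl(1,(j(1-x))^{-1/2}\bigr).
\]
By Lemma~\ref{lem:occ}(i), the expectation in the statement is
\[
\sum_{j>M}G(n,j)\int\EE|\zeta(J_{j,x})-\zeta(j)|\,\nu(dx)\le8C\int\sum_{l\ge0}\min\bigl(1,(2^lM(1-x))^{-1/2}\bigr)\nu(dx).
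\]
The last integrand tends to $0$ as $M\to\infty$ for each $x<1$, and is bounded by a constant times $1+|\log(1-x)|$. In the lattice case $\nu$ is finite, so \eqref{eq:dustlog} allows us to use dominated convergence.
\end{proof}

The third lemma compares starting points of the same order of magnitude. Without dust it follows at once from the key lemma. With dust, we adapt the proof of the renewal theorem in \cite[Chapter XI]{Fe}, using the subordinator associated with the coalescent in \cite{Pi,GIM}. We rely on the Choquet--Deny theorem \cite{CD}: if $Z$ is a real random variable and $g$ is a bounded continuous function with $g(y)=\EE g(y-Z)$ for all $y\in\mathbb R$, then every point in the support of $Z$ is a period of $g$.

\begin{lem}\label{lem:local}
Fix $j\ge2$. Let $n_k,n_k'\to\infty$ be integers such that $\log(n_k'/n_k)$ is bounded and $\zeta(n_k')-\zeta(n_k)\to0$. Then $G(n_k',j)-G(n_k,j)\to0$.
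\end{lem}

\begin{proof}
Write $h(n)=G(n,j)\in[0,1]$. Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:lip}
|h(n)-h(i)|\le\frac{C_j}{v_{i+1}}\log\frac ni\le2C_j\log\frac ni,\qquad1\le i\le n.
\end{equation}
Without dust, $v_i\to\infty$ and we are done.

Assume there is dust. By \eqref{eq:lip}, we can write $h(n)=H(\log n)$ for a bounded Lipschitz function $H$ on $\mathbb R$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $H(\log n_k+\cdot)$ converges locally uniformly to a bounded Lipschitz function $g$, and $\log(n_k'/n_k)$ converges to some $y_0$. In the lattice case, $y_0\in d\mathbb Z$. It suffices to prove that $g(y_0)=g(0)$.

For $n>j$, conditioning on the first jump gives
\[
\int\EE\bigl[h(n)-h(J_{n,x})\bigr]\nu(dx)=0.
\]
Since $h$ is bounded, \eqref{eq:lip} implies $|h(n)-h(i)|\le C(n-i)/n$ for all $i\le n$ and some constant $C$. The integrand is thus bounded in absolute value by $Cx$, which is $\nu$-integrable. Fix $y\in\mathbb R$, take $n=\lfloor n_ke^y\rfloor$, and let $k\to\infty$. Since $J_{n,x}/n\to1-x$ in probability, dominated convergence gives
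\begin{equation}\label{eq:harm}
\int\bigl[g(y)-g(y+\log(1-x))\bigr]\nu(dx)=0,\qquad y\in\mathbb R.
\end{equation}
Let $S$ be the subordinator without drift whose L\'evy measure is the image of $\nu$ under $x\mapsto-\log(1-x)$. As $g$ is Lipschitz, $g(y-S_1)-g(y)$ is the sum of the jumps of $t\mapsto g(y-S_t)$ on $(0,1]$. The compensation formula applies by \eqref{eq:dustlog}, and \eqref{eq:harm} gives $\EE g(y-S_1)=g(y)$.

The support of $S_1$ contains that of the L\'evy measure. By the Choquet--Deny theorem, $g$ is invariant under the closed group generated by the latter. This group is $\mathbb R$ in the nonlattice case and $d\mathbb Z$ in the lattice case. In both cases $g(y_0)=g(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
\emph{Existence of the limits.} Fix $j\ge2$ and $\varepsilon>0$, and write again $h=G(\cdot,j)$. Choose $s$ with $\varepsilon_s\le\varepsilon$. By Lemma~\ref{lem:local}, there are $\eta>0$ and $k_0\ge j$ such that
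\begin{equation}\label{eq:window}
|h(a)-h(b)|\le\varepsilon\quad\text{whenever}\quad k\ge k_0,\quad a,b\in(k,2^sk],\quad|\zeta(a)-\zeta(b)|\le3\eta.
\end{equation}
Fix $k\ge k_0$ so large that $M=2^sk$ satisfies $\eta_M\le\eta\varepsilon$. For $n>M$, let $Y^n=X^n(\tau_M^n)$. As $M\ge j$, the strong Markov property gives $h(n)=\EE h(Y^n)$. If $Y^n\le k$, then $X^n(\tau_k^n-)>2^sk$. So Lemmas~\ref{lem:overshoot} and~\ref{lem:phase}, with Markov's inequality, give
\[
\PP\bigl(k<Y^n\le M,\ |\zeta(Y^n)-\zeta(n)|\le\eta\bigr)\ge1-2\varepsilon.
\]
Applying \eqref{eq:window} to $Y^n$ and $Y^{n'}$, we obtain
\[
|h(n)-h(n')|\le5\varepsilon\quad\text{whenever}\quad n,n'>M,\quad|\zeta(n)-\zeta(n')|\le\eta.
\]
In the nonlattice case, this says that $(G(n,j))_n$ is a Cauchy sequence. Since $\PP(K_n=j)=\kappa_jG(n,j)$ and $(K_n)$ is tight by Lemma~\ref{lem:overshoot}, item (ii) follows.

In the lattice case, it says that $G(n,j)$ has a limit $\mu_j^\omega$ as $n\to\infty$ with $\zeta(n)\to\omega$. Every $\omega=\zeta(e^y)$ in $\mathbb U$ is reached in this way, along $n=\lfloor e^{y+ld}\rfloor$ with $l\to\infty$. Set $p_j^\omega=\kappa_j\mu_j^\omega$. By Lemma~\ref{lem:overshoot}, the $p^\omega$ form a tight family of probability distributions. By \eqref{eq:lip}, the map $y\mapsto\mu_j^{\zeta(e^y)}$ is Lipschitz. Hence $\omega\mapsto p^\omega$ is continuous in total variation. The convergence stated in (iii) holds along every subsequence on which $\zeta(n)$ converges, and so it holds by compactness of $\mathbb U$.

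\smallskip
\emph{Injectivity.} We show that $\omega$ can be recovered from $p^\omega$. By \eqref{eq:flux} and Lemma~\ref{lem:phase},
\[
\Bigl|\sum_{j>M}G(n,j)\Lambda_{j,\le M}\,\zeta(j)-\zeta(n)\Bigr|\le\eta_M,\qquad n>M\ge2.
\]
By Lemma~\ref{lem:overshoot}, the terms with $j>2^sM$ contribute at most $\varepsilon_s$, uniformly in $n$. We may therefore let $n\to\infty$ with $\zeta(n)\to\omega$ inside the sum. Then we let $M\to\infty$. All $\kappa_j$ being positive, we find
\[
\omega=\lim_{M\to\infty}\sum_{j>M}\frac{p_j^\omega}{\kappa_j}\,\Lambda_{j,\le M}\,\zeta(j).
\]
So the laws $p^\omega$ are pairwise distinct. Each is a limit point of the law of $K_n$, which consequently does not converge.
\end{proof}

\subsection{Tails and moments of the limit laws}\label{sec:tail}

The remainders of the series $I(\Lambda)$ also govern the size of the last coalescence.

\begin{cor}\label{cor:tail}
Assume $I(\Lambda)<\infty$. There is an integer $A$, depending only on $\Lambda$, such that every limit point $p$ of the law of $K_n$ satisfies
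\[
\frac1{2A^2}\sum_{j>Ak}\frac{\kappa_j}{\gamma_j}\ \le\ \sum_{j>k}p_j\ \le\ 4\sum_{j>k/2}\frac{\kappa_j}{\gamma_j},\qquad k\ge2.
\]
For each $\beta>0$, the three conditions
\[
\sum_jj^\beta p_j<\infty,\qquad\sup_n\EE(K_n^\beta)<\infty,\qquad\sum_jj^\beta\frac{\kappa_j}{\gamma_j}<\infty
\]
are equivalent.
\end{cor}

\begin{proof}
The upper bound is in Lemma~\ref{lem:overshoot}, uniformly in $n$. For the lower bound, choose $s$ with $\varepsilon_s\le1/2$ and set $A=2^{s+1}$. Let $m\ge2$ and $n\ge2m$. By \eqref{eq:flux} and Lemma~\ref{lem:overshoot},
\[
\sum_{i<j\le Am}G(n,j)\Lambda_{j,\le i}\ge\frac12,\qquad m\le i<2m.
\]
Summing over $i$ gives $\sum_{m<j\le Am}G(n,j)\gamma_j\ge m/2$. Since $(w_j)$ is nonincreasing,
\[
\PP(m<K_n\le Am)=\sum_{m<j\le Am}G(n,j)\gamma_jw_j\ge\frac m2\,w_{Am}\ge\frac1{2A^2}\sum_{Am<j\le A^2m}w_j.
\]
We pass to the limit in $n$ and then sum over $m=A^lk$, $l\ge0$. This proves the lower bound. The claim on moments follows by multiplying the tail bounds by $k^{\beta-1}$ and summing over $k$.
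\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
(i) Since $1-(1-x)^j=x\sum_{0\le l<j}(1-x)^l$, we have
\begin{equation}\label{eq:v}
v_j=\int\frac1j\sum_{l=0}^{j-1}\frac{1-(1-x)^l}{x}\,\Lambda(dx),
\end{equation}
where the fraction equals $l$ at $x=0$. The integrand is the Ces\`aro mean of a nondecreasing sequence with limit $1/x$, and equals $1/2$ for $j=2$. The claim follows by monotone convergence.

(ii) Let $H_b=\sum_{1\le l\le b}1/l=\int_0^1(1-s^b)(1-s)^{-1}ds$. For $x<1$, the substitution $u=x+(1-x)s$ gives
\[
\EE(H_{B_{j,x}})=\int_0^1\frac{1-(x+(1-x)s)^j}{1-s}\,ds=\int_x^1\frac{1-u^j}{1-u}\,du=H_j-\sum_{l=1}^j\frac{x^l}l,
\]
and the two ends also agree for $x=1$. Hence
\[
\sum_{k=1}^{j}\frac{\PP(B_{j,x}<k)}{k}=\EE(H_j-H_{B_{j,x}})=\sum_{l=1}^j\frac{x^l}{l}.
\]
The term $k=j$ on the left is $(1-(1-x)^j)/j$. Removing it leaves $a_j(x)+\sum_{l=2}^jx^l/l$, and integration against $\nu$ gives the identity. The lower bound follows from $\Lambda_{j,\le k}\ge\kappa_j$ and $H_{j-1}\ge\log j$.

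(iii) Choose $2k$ disjoint groups of $l$ blocks among the $j$ blocks. If fewer than $k$ blocks are unmarked, then more than $k$ groups are entirely marked. The mean number of such groups is $2kx^l$, so Markov's inequality gives $\PP(B_{j,x}<k)\le2x^l$. Integration against $\nu$ gives the second bound.
\end{proof}

\end{document}
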